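\documentclass[oneside]{article}
\usepackage[paper=letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{definition*}{Definition}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\newcommand{\Sy}{\mathcal{S}}

\begin{document}

\title{Hardness of Network Diversion on Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network diversion asks for a cheapest set of arcs whose removal forces all traffic from a source to a sink over one prescribed arc, without separating the sink from the source. The problem is NP-hard on general digraphs. Polynomial algorithms are known for undirected planar graphs, and for planar digraphs whose source and sink lie on a common face. We show that there is no polynomial algorithm for all planar digraphs unless $\mathrm{FPT}=\mathrm{W}[1]$. Furthermore, under the exponential time hypothesis, planar instances with $N$ vertices cannot be solved in time $N^{o(\log N)}$. Both results hold for acyclic networks of maximum degree four. The main step is a planarity-preserving construction that adds a variable with arbitrary pairwise costs to a system of submodular and supermodular costs with only two odd faces, while enlarging the system by a constant factor. Our arc costs are encoded in binary, and the existence of a pseudo-polynomial algorithm remains open.
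\end{abstract}

\section{Introduction}

This paper deals with an attacker who wants to reroute the traffic of a network instead of stopping it. Given a source $s$, a sink $t$ and an arc $b$, the attacker removes arcs of minimum total cost such that $t$ can still be reached from $s$, but only through $b$. This is the \emph{network diversion problem}, introduced for directed graphs by Curet~\cite{curet}. It is used to measure how vulnerable a communication or transportation network is, and most exact methods for it rely on integer programming or branch and bound~\cite{cullenbine,curet,erken}.

The problem is strongly NP-hard on general digraphs, so it is natural to turn to planar networks. Cullenbine, Wood and Newman~\cite{cullenbine} gave a polynomial algorithm for directed and undirected planar graphs in which $s$ and $t$ lie on a common face, and asked whether this condition can be dropped. For undirected graphs the answer is positive. Bentert, Drange, Fomin, Golovach and Korhonen~\cite{twosets} found a randomized polynomial algorithm for unit costs, and Bentert, Drange, Fomin and Simonnes~\cite{planardiv} a deterministic one for arbitrary costs. To our knowledge, the directed case has remained open.

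We answer the question for digraphs in the negative. A polynomial algorithm for planar digraphs would make the clique problem fixed-parameter tractable. Under the exponential time hypothesis we even obtain a lower bound of the form $N^{\Omega(\log N)}$.

The proof passes through the problem of minimizing a sum of pairwise costs over integer variables placed on the vertices of a plane graph. If all costs are submodular, this is a minimum cut problem~\cite{cohen}. Network diversion allows us to model slightly more, namely a change of sign on every cycle that separates two fixed points. We show that this is enough to express arbitrary pairwise costs among $k$ variables with a graph of size $2^{\mathcal{O}(k)}$. To add a variable, we let it cross almost every edge of the current graph and store the two values that meet at a crossing as the two digits of one number. Making the resulting costs submodular creates unwanted bilinear terms. These can be cancelled, because every old vertex is joined to the new variable in two ways that have opposite signs.

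Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:complexity} reviews what is known, states our reduction and derives the lower bounds from it. The auxiliary problem is introduced in Section~\ref{sec:twisted}, and Section~\ref{sec:adding} shows how arbitrary pairwise costs are incorporated into it. Finally, Section~\ref{sec:diversion} translates the auxiliary problem into network diversion.

\section{Definitions and Notations}\label{sec:def}

A \emph{diversion network} $G=(V,E,c,s,t,b)$ consists of a digraph $(V,E)$, costs $c:E\rightarrow\{0,1,2,\dots\}$ encoded in binary, vertices $s\neq t$ and an arc $b=(u,v)$. We write $N=|V|$. Paths in $G$ are directed. A set $R\subseteq E\setminus\{b\}$ is a \emph{diversion set} if $G\setminus R$ contains an $s$-$t$ path and every such path uses $b$. The minimum cost of a diversion set is denoted by $\delta(G)$. Equivalently, $\delta(G)+c(b)$ is the minimum cost of an inclusion-wise minimal $s$-$t$ cut containing $b$.

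Let $D,D'$ be finite intervals of integers and $\varphi:D\times D'\rightarrow\mathbb{Z}$. We set $\|\varphi\|=\max|\varphi|$ and, for $x>\min D$ and $y>\min D'$,
\[
\Delta\varphi(x,y)=\varphi(x,y)-\varphi(x-1,y)-\varphi(x,y-1)+\varphi(x-1,y-1).
\]
The function $\varphi$ is \emph{submodular} if $\Delta\varphi\leq0$ and \emph{supermodular} if $\Delta\varphi\geq 0$; see~\cite{burkard} for a survey. For example, $(x-y)^2$ and $-xy$ are submodular, and $(x+y)^2$ is supermodular. Both properties are preserved when nondecreasing functions are applied to the arguments. They are exchanged when one argument is negated. The expression $[A]$ equals $1$ if the statement $A$ holds and $0$ otherwise.

Throughout, $n\geq3$ is an odd integer and
\[
I=\Big\{-\tfrac{n-1}{2},\dots,\tfrac{n-1}{2}\Big\},\qquad
J=\Big\{-\tfrac{n^2-1}{2},\dots,\tfrac{n^2-1}{2}\Big\}.
\]
Every $z\in J$ has a unique representation $z=n\hi(z)+\lo(z)$ with $\hi(z),\lo(z)\in I$. The function $\hi$ is nondecreasing and satisfies $\hi(-z)=-\hi(z)$.

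We need two results from complexity theory. Deciding whether a graph has a clique of size $k$ is W[1]-complete for the parameter $k$~\cite{downey}. Under the exponential time hypothesis (ETH), 3-colorability of graphs with $\nu$ vertices cannot be decided in time $2^{o(\nu)}$~\cite{ipz}.

\section{Complexity}\label{sec:complexity}

\subsection{Previous results}

We work with the following decision problem.

\begin{problem}[Network diversion]\label{prob:div}
Given a diversion network $G$ and an integer $B$, decide whether $G$ has a diversion set of cost at most $B$.
\end{problem}

The next two theorems describe the known situation. They are not needed in our proofs.

\begin{theorem}[\cite{cullenbine}]
Problem~\ref{prob:div} is strongly NP-complete, even on acyclic digraphs. It is solvable in polynomial time on planar networks in which $s$ and $t$ lie on a common face.
\end{theorem}

\begin{theorem}[\cite{planardiv}]
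The undirected version of Problem~\ref{prob:div} is solvable in time $\mathcal{O}(N\log N)$ on planar graphs.
\end{theorem}

A diversion set exists exactly when there are an $s$-$u$ path and a $v$-$t$ path that are vertex-disjoint. This can be tested in polynomial time on acyclic digraphs~\cite{fortune} and on planar digraphs~\cite{schrijver}. Any hardness on these classes therefore has to come from the costs.

A recent preprint of Duan~\cite{duan} states NP-hardness on planar acyclic digraphs for a related problem without a prescribed arc. There, a path from $s_1$ to $s_2$ has to be kept while all paths from $s_1$ to $t$ are cut. The natural translation into Problem~\ref{prob:div} adds the arc $(s_2,t)$, which does not preserve planarity in general. We make no use of that result.

\subsection{Relation between planar network diversion and the clique problem}

The rest of the paper is devoted to the following reduction.

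\begin{theorem}\label{thm:reduction}
Let $k\geq2$ and let functions $\theta_{ij}:I\times I\rightarrow\{0,1\}$, $1\leq i<j\leq k$, be given. In time $2^{\mathcal{O}(k)}n^{\mathcal{O}(1)}$ one can compute an integer $B$ and a planar acyclic diversion network $G$ of maximum degree four such that
\[
\delta(G)=B+\min_{y\in I^k}\sum_{i<j}\theta_{ij}(y_i,y_j).
\]
The network satisfies $n\leq N\leq 2^{\mathcal{O}(k)}n^{\mathcal{O}(1)}$, and its costs have $\mathcal{O}(k^2+k\log n)$ bits.
\end{theorem}

It implies our main result.

\begin{theorem}\label{thm:main}
Consider Problem~\ref{prob:div} on planar acyclic networks of maximum degree four.
\begin{enumerate}[i)]
\item It has no polynomial algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item Unless ETH fails, it has no algorithm with running time $N^{o(\log N)}$, even if all costs have $\mathcal{O}(\log^2N)$ bits.
\end{enumerate}
\end{theorem}

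\begin{proof}
Take an instance of the clique problem. After adding isolated vertices, we may identify its vertex set with $I$. Let $\theta_{ij}(y,y')=0$ if $y$ and $y'$ are adjacent, and let $\theta_{ij}(y,y')=1$ otherwise, in particular if $y=y'$. A clique of size $k$ exists if and only if $\delta(G)\leq B$. A polynomial algorithm for Problem~\ref{prob:div} would decide this in time $2^{\mathcal{O}(k)}n^{\mathcal{O}(1)}$, which proves i).

For ii), take a graph with $\nu\geq2$ vertices and set $k=\lceil\sqrt{\nu}\rceil$. Add isolated vertices and split the vertex set into $k$ groups of size $k$. Let $n=3^k$ and identify the 3-colorings of each group with $I$. Let $\theta_{ij}(y,y')=0$ exactly if $y$ and $y'$ together color the union of the groups $i$ and $j$ properly. The graph is 3-colorable if and only if $\delta(G)\leq B$. Here $\log N=\Theta(k)$, so the costs have $\mathcal{O}(\log^2N)$ bits, and a running time of $N^{o(\log N)}$ equals $2^{o(k^2)}=2^{o(\nu)}$.
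\end{proof}

Our networks contain arcs of cost zero, but this is not essential. One can replace every cost $c(e)$ by $(|E|+1)c(e)+1$ and $B$ by $(|E|+1)B+|E|$.

\section{Twisted systems and their spines}\label{sec:twisted}

\subsection{Signs and poles}

\begin{definition*}
A \emph{twisted system} $\Sy$ consists of the following data.
\begin{enumerate}[i)]
\item A connected undirected graph $H=(W,F)$ embedded in the sphere, and two points outside $H$ called \emph{poles}. Parallel edges are allowed, loops are not.
\item Signs $\sigma_e\in\{-1,1\}$, $e\in F$, whose product over a cycle is $-1$ if and only if the cycle separates the poles.
\item For every vertex $w$ a variable $x_w$ with domain $I$ or $J$. The vertex is called \emph{small} or \emph{large}, respectively. The \emph{label} $\ell(x_w)\in I$ is $x_w$ for a small vertex and $\hi(x_w)$ for a large one.
\item For every edge $e=ww'$ an integer cost function $\varphi_e(x_w,x_{w'})$ such that $\sigma_e\varphi_e$ is submodular.
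\item A partition of $F$ into \emph{narrow} and \emph{wide} edges. The cost of a narrow edge has the form $\psi_e(\ell(x_w),\ell(x_{w'}))$ with $\sigma_e\psi_e$ submodular on $I\times I$. The wide edges form vertex-disjoint paths.
\end{enumerate}
\end{definition*}

At most two faces, those containing the poles, have a boundary of sign $-1$. These are the odd faces mentioned in the abstract. The cost of an assignment $x$ is $\Phi(x)=\sum_{e=ww'\in F}\varphi_e(x_w,x_{w'})$. We write $|\Sy|=|W|+|F|$ and $\|\Sy\|=1+\sum_{e\in F}\|\varphi_e\|$.

We say that $\Sy$ \emph{represents} a function $\Theta:I^j\rightarrow\mathbb{Z}$ if there are distinct small vertices $w_1,\dots,w_j$ and signs $\varepsilon_1,\dots,\varepsilon_j$ such that
\[
\Theta(y)=\min\{\Phi(x)\mid x_{w_i}=\varepsilon_iy_i\text{ for }i=1,\dots,j\}\qquad\forall\,y\in I^j.
\]

\emph{Switching} at a vertex $w$ means substituting $-x_w$ for $x_w$ in all costs and reversing the signs of the edges at $w$. Since the domains are symmetric and $\ell(-x_w)=-\ell(x_w)$, the result is again a twisted system, and it represents the same function. Two sign functions that agree on the products over all cycles can be transformed into each other by switching~\cite{zaslavsky}. Indeed, they can be made equal on a spanning tree, and the fundamental cycles then force equality on the other edges.

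\subsection{Constructing a spine}

A \emph{spine} is a simple curve $\Sigma$ from the first pole to the second that passes through all vertices, contains all wide edges, and meets narrow edges only in their end vertices. Every vertex then has a left and a right \emph{side}, and each end of a narrow edge is attached to one of them. Cutting the sphere along $\Sigma$ yields a disc with the sides on its boundary. The narrow edges become noncrossing \emph{chords} of this disc.

Let $\Sigma'$ be obtained by pushing $\Sigma$ slightly to the right while keeping the poles fixed. It crosses an edge once for each of its ends that is attached to a right side. We use the standard fact, which also underlies the algorithms in~\cite{twosets,planardiv}, that a cycle separates two points if and only if it crosses a curve between them an odd number of times. Hence the signs
\begin{equation}\label{eq:signs}
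\sigma_e=(-1)^{\text{number of crossings of $e$ with $\Sigma'$}}
\end{equation}
satisfy condition ii) of the definition. A system with a spine and with the signs~\eqref{eq:signs} is said to be in \emph{spine form}.

The \emph{reading} of the left side of $w$ is $x_w$, and the reading of its right side is $-x_w$. In spine form, the cost of every wide edge is submodular. The cost of every chord is a submodular function of the labels of the readings at its two ends.

A spine is a topological book embedding with two pages. It is well known that planar graphs have such embeddings after a bounded number of subdivisions per edge~\cite{kaufmann}. We give a proof, because the ends of the spine and some of its edges are prescribed here.

\begin{proposition}\label{prop:spine}
Every twisted system $\Sy$ can be transformed in polynomial time into a system $\Sy'$ in spine form that represents the same function and satisfies $|\Sy'|\leq9|\Sy|$ and $\|\Sy'\|\leq9n^2\|\Sy\|$.
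\end{proposition}

\begin{proof}
We first construct a curve that has the properties of a spine, except that it may cross each narrow edge up to four times. The wide edges contain no cycle, so the duals of the narrow edges connect all faces of $H$. Following a simple dual path, we get a simple curve between the poles that meets $H$ only by crossing some narrow edges once.

As long as the curve misses a face, there is a narrow edge $e$ between a face $f$ that it meets and a face that it misses. This edge has not been crossed yet. Draw an arc inside $f$ from an inner point of $e$ up to its first point on the curve, which we may assume is not a pole. Push a thin finger of the curve along this arc and just across $e$. When this process ends, the curve meets every face and crosses every narrow edge at most twice.

Now consider the maximal paths $P$ of wide edges one after the other, including the paths that consist of a single vertex. Draw an arc from an end vertex of $P$, inside an incident face, up to its first point on the current curve. Reroute the curve so that it follows this arc, runs through $P$, and returns closely alongside $P$ and the arc. The curve stays simple, since it was disjoint from $P$ before. A narrow edge gains at most one crossing for each of its ends on $P$. In total, every narrow edge is crossed at most four times.

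We turn the curve into a spine by placing a new small vertex on every crossing. A crossed edge $e=ww'$ becomes a path $w,a_1,\dots,a_m,w'$ of narrow edges with $m\leq4$. Its first $m$ edges get sign $1$ and the costs
\[
2\|\psi_e\|\big(\ell(x_w)-x_{a_1}\big)^2\qquad\text{and}\qquad 2\|\psi_e\|\big(x_{a_i}-x_{a_{i+1}}\big)^2,\quad 1\leq i<m.
\]
Its last edge gets sign $\sigma_e$ and cost $\psi_e(x_{a_m},\ell(x_{w'}))$. For fixed $x_w$ and $x_{w'}$, it is optimal to give all new variables the value $\ell(x_w)$, and the path then costs the same as $e$. The signs of cycles have not changed, so switching produces the signs~\eqref{eq:signs}.

Each old edge gives rise to at most four new vertices and five edges, whose norms sum to at most $(8n^2+1)\|\varphi_e\|$. This yields the two bounds. The curve can be maintained as a path of additional edges in a combinatorial embedding, so all steps take polynomial time.
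\end{proof}

\section{Incorporating arbitrary pairwise costs}\label{sec:adding}

Crossings will be modelled by large vertices. The high digit carries one value and the low digit carries the other. A cost that depends on the low digit is not submodular in general, but a bilinear term repairs this.

\begin{proposition}\label{prop:carry}
Let $\chi:I\times I\rightarrow\mathbb{Z}$ be submodular and let $C\geq4\|\chi\|$. Then
\[
\varphi(z,q)=\chi(\lo(z),q)-C\hi(z)\,q
\]
is submodular on $J\times I$.
\end{proposition}

\begin{proof}
If $\hi(z)=\hi(z-1)$, then $\Delta\varphi(z,q)=\Delta\chi(\lo(z),q)\leq0$. Otherwise $\hi(z)=\hi(z-1)+1$, and $\Delta\varphi(z,q)\leq4\|\chi\|-C\leq0$.
\end{proof}

The following theorem is the core of the reduction. It is important that the domains do not grow.

\begin{theorem}\label{thm:add}
Let $\Sy$ be a system in spine form that represents $\Theta:I^j\rightarrow\mathbb{Z}$, and let $\theta_1,\dots,\theta_j:I\times I\rightarrow\{0,1\}$ be arbitrary. One can construct in polynomial time a twisted system $\Sy'$ that represents
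\[
\Theta(y_1,\dots,y_j)+\sum_{i=1}^j\theta_i(y_i,y_{j+1})
\]
and satisfies $|\Sy'|\leq10|\Sy|$ and $\|\Sy'\|\leq(n|\Sy|)^{\mathcal{O}(1)}\|\Sy\|$.
\end{theorem}

\begin{proof}
We keep all vertices and all wide edges of $\Sy$ and work in the disc obtained by cutting along the spine. New vertices and their variables are denoted by the same symbol. The chords divide the disc into regions. The regions form a tree if two of them are called adjacent whenever they share a chord. Place a small vertex $\tau_f$ inside every region $f$. Subdivide every chord $e$ by three vertices $p_e,z_e,q_e$ in this order, where $z_e$ is large and the other two are small.

Let $\alpha_e$ and $\beta_e$ be the labels of the readings at the ends of $e$ next to $p_e$ and $q_e$, respectively. We write the old cost of $e$ as $\psi_e(\alpha_e,\beta_e)$, so that $\psi_e$ is submodular. Set
\[
K=2\|\Sy\|,\qquad C=4n^2K,\qquad A=C|\Sy|+2.
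\]
There are three kinds of new edges.

\begin{enumerate}[a)]
\item \emph{Crossing edges.} The edges $p_ez_e$ and $z_eq_e$ are wide and have the costs
\[
K\big(\lo(z_e)-p_e\big)^2-C\hi(z_e)\,p_e
\qquad\text{and}\qquad
\psi_e\big(\lo(z_e),q_e\big)-C\hi(z_e)\,q_e .
\]

\item \emph{Contact edges.} For an old vertex $w$, let $m_w$ be the number of chords attached to its left side minus the number attached to its right side. Define
\[
g_w(a,\tau)=Cm_w\,a\tau+
\begin{cases}
\theta_i(\varepsilon_ia,\tau)&\text{if }w=w_i\text{ for some }i,\\
0&\text{otherwise.}
\end{cases}
\]
Join the left side of $w$ to the vertex $\tau_f$ of an incident region $f$ by a narrow edge of cost
\[
g_w(\ell(x_w),\tau_f)-A\,\ell(x_w)\,\tau_f .
\]
Join the right side of $w$ to the vertex $\tau_{f'}$ of an incident region $f'$ by a narrow edge of cost $A\,\ell(x_w)\,\tau_{f'}$.

\item \emph{Ties.} The first and the last edge of the subdivided chord $e$ have the costs $M(\alpha_e-p_e)^2$ and $M(\beta_e-q_e)^2$. For both regions $f$ bounded by $e$, we add an edge $z_e\tau_f$ of cost $M(\hi(z_e)-\tau_f)^2$. All ties are narrow. Here $M$ is one more than twice the sum of the norms of all other edge costs of $\Sy'$.
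\end{enumerate}

We check that $\Sy'$ is a twisted system. Inside each region we only draw a star with center $\tau_f$, so the graph is embedded without crossings, and it is connected. The wide edges form the old paths and the new paths $p_e,z_e,q_e$, and these are vertex-disjoint.

We assign signs by~\eqref{eq:signs}, using the old curve $\Sigma'$. Thus an edge has sign $-1$ exactly if it is attached to the right side of an old vertex, and condition ii) holds. It remains to see that each new cost is submodular when old variables are expressed by their readings. For crossing edges this follows from Proposition~\ref{prop:carry}, and for ties it is clear. For a left contact edge it follows from $\Delta g_w\leq C|m_w|+2\leq A$. The cost of a right contact edge equals $-A\,\ell(-x_w)\,\tau_{f'}$, which is submodular in $\ell(-x_w)$ and $\tau_{f'}$.

Now fix a region $f_0$, an assignment $x$ of the old vertices and a value $\tau$ for $\tau_{f_0}$. We minimize over the remaining variables. It is possible to give all ties cost zero, so by the choice of $M$ every minimizer does this. Since the regions form a tree, we then have
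\[
\tau_f=\hi(z_e)=\tau,\qquad p_e=\alpha_e,\qquad q_e=\beta_e
\]
for all regions $f$ and chords $e$. Only the digits $\lo(z_e)$ are still free. As $K\geq2\|\psi_e\|$, the choice $\lo(z_e)=\alpha_e$ is optimal, and the two crossing edges of $e$ together cost
\[
\psi_e(\alpha_e,\beta_e)-C\tau(\alpha_e+\beta_e).
\]
We have $\sum_e(\alpha_e+\beta_e)=\sum_wm_w\ell(x_w)$, and the two contact edges of $w$ together cost $g_w(\ell(x_w),\tau)$. The terms involving $C$ therefore cancel, and the minimum equals
\[
\Phi(x)+\sum_{i=1}^j\theta_i(\varepsilon_ix_{w_i},\tau).
\]
Hence $\Sy'$ represents the desired function, with $w_{j+1}=\tau_{f_0}$ and $\varepsilon_{j+1}=1$.

Finally, each chord is replaced by four vertices (counting one region) and six edges. In addition, there are $2|W|$ contact edges and one more region. This gives $|\Sy'|\leq10|\Sy|$. The numbers $K$, $C$, $A$ and $M$ are all bounded by $(n|\Sy|)^{\mathcal{O}(1)}\|\Sy\|$, and hence so is $\|\Sy'\|$.
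\end{proof}

\begin{theorem}\label{thm:system}
Given functions $\theta_{ij}$ as in Theorem~\ref{thm:reduction}, one can construct in time $2^{\mathcal{O}(k)}n^{\mathcal{O}(1)}$ a system $\Sy$ in spine form that represents $\sum_{i<j}\theta_{ij}(y_i,y_j)$ and satisfies $|\Sy|\leq90^k$ and $\log\|\Sy\|=\mathcal{O}(k^2+k\log n)$.
\end{theorem}

\begin{proof}
A single small vertex on a spine represents the zero function on $I$. Starting from this system, apply Theorem~\ref{thm:add} followed by Proposition~\ref{prop:spine}, and do this $k-1$ times. Each round multiplies $|\Sy|$ by at most $90$ and $\|\Sy\|$ by at most $(90^kn)^{\mathcal{O}(1)}$.
\end{proof}

\section{Reduction of twisted systems to network diversion}\label{sec:diversion}

In this section we prove the following statement.

\begin{theorem}\label{thm:compile}
Given a system $\Sy$ in spine form, one can compute in polynomial time an integer $B$ and a planar acyclic diversion network $G$ of maximum degree four with $\delta(G)=B+\min_x\Phi(x)$. It satisfies $n\leq N\leq(n|\Sy|)^{\mathcal{O}(1)}$, and its costs are bounded by $(n|\Sy|)^{\mathcal{O}(1)}\|\Sy\|$.
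\end{theorem}

Together with Theorem~\ref{thm:system}, this yields Theorem~\ref{thm:reduction}.

The network will consist of two parts that wind around each other, one leading from $s$ to $u$ and one from $v$ to $t$. All arcs between them point from the first part to the second. Consequently, neither an $s$-$u$ path nor a $v$-$t$ path can take a shortcut through the other part.

\subsection{Bars and wires}

Push the wide edges slightly to the left of the spine. Now every edge $e$ is a chord, and its cost is a submodular function of the readings at its two ends. We denote this function again by $\varphi_e$. Let $L_i$ and $R_i$ be the left and right side of the $i$-th vertex on the spine, $1\leq i\leq m$. If we open the boundary of the disc at the second pole, the sides lie on a line in the order $L_m,\dots,L_1,R_1,\dots,R_m$, and the chords are noncrossing arcs above this line.

We redraw this picture in the half-plane $\{(\xi,\eta)\mid\eta\geq0\}$, where we identify $(\xi,0)$ with $(-\xi,0)$. A \emph{bar} is a horizontal segment at a positive even height that carries a variable. One of its two sides, upper or lower, is its \emph{front}, and the other is its \emph{back}. A \emph{cable} runs vertically and joins the fronts of two bars. It carries a supermodular cost on their variables. Set $M=2\|\Sy\|$.

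\begin{compactitem}
\item The side $S=R_i$ gets a bar $[4i,4i+2]\times\{2\}$ facing up, with variable $X_S$, and a bar $[4i+1,4i+3]\times\{4\}$ facing down, with variable $Y_S$. Both variables have the domain of the $i$-th vertex. A cable at $\xi=4i+\frac32$ joins the two bars and has cost $M(X_S+Y_S)^2$. The side $L_i$ gets the mirror image.
\item A cable of cost $M(Y_{L_i}+Y_{R_i})^2$ descends from the upper bar of $R_i$ at $\xi=4i+\frac52$ to height $0$, and rises at $-\xi$ to the upper bar of $L_i$.
\item The chord ends at $R_i$ get distinct abscissas in $(4i,4i+1)$, and those at $L_i$ get distinct abscissas in the mirror interval. We order them as in the embedding, so that the intervals spanned by the chords are nested or disjoint. A chord $e$ between the sides $S$ and $S'$ gets a bar facing down that spans slightly more than its interval. Its height is the smallest even number that is at least $6$ and exceeds the heights of all chords nested in $e$. Its variable $Z_e$ has the domain of $X_S$. Two cables descend from it to the lower bars of $S$ and $S'$. They have the costs $M(Z_e+X_S)^2$ and $\varphi_e(-Z_e,X_{S'})$.
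\end{compactitem}

Bars and cables meet only where a cable ends, and all cable costs are supermodular. Let $\Psi$ be the sum of the cable costs. By the choice of $M$, all squares vanish at a minimizer of $\Psi$. They vanish exactly if $Y_S=-X_S$, $X_{R_i}=-X_{L_i}$ and $Z_e=-X_S$ throughout. In this case the $X_S$ are the readings of an assignment $x$, and $\Psi=\Phi(x)$. Hence $\min\Psi=\min\Phi$.

Next we use the usual decomposition of such costs into threshold functions~\cite{burkard,cohen}. If the domains of $X$ and $Y$ have the smallest elements $d_X$ and $d_Y$, then
\[
\varphi(X,Y)=\varphi(X,d_Y)+\varphi(d_X,Y)-\varphi(d_X,d_Y)+\sum_{p>d_X}\sum_{q>d_Y}\Delta\varphi(p,q)\,[X\geq p]\,[Y\geq q].
\]
Collect all summands that depend only on $X$ in one function $g(X)$. Up to an additive constant,
\[
g(X)=\sum_{p>d_X}\Big(\max\{0,g(p)-g(p-1)\}\,[X\geq p]+\max\{0,g(p-1)-g(p)\}\,[X<p]\Big).
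\]
Thus there is an integer $B$ such that $\Psi+B$ is a sum of \emph{terms} of the forms
\[
\lambda[X\geq p][Y\geq q],\qquad\lambda[X\geq p],\qquad\lambda[X<p],
\]
with positive integer weights $\lambda$. Each term is drawn as a \emph{wire}.

\begin{compactitem}
\item The terms of the first form become parallel copies of their cable.
\item A term $\lambda[X\geq p]$ becomes a vertical segment of length one starting at the front of the bar of $X$.
\item A term $\lambda[X<p]$ becomes such a segment starting at the back. On each bar we order these wires by decreasing $p$ from right to left.
\end{compactitem}

The free end of a wire of the last two kinds lies at an odd height and is called an \emph{anchor}. We choose the abscissas so that the wires are pairwise disjoint. Every wire end on a bar has a \emph{threshold} $p$ and a \emph{condition}, which is $X\geq p$ on the front and $X<p$ on the back.

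\subsection{The diversion network}

Let $2h$ be the largest height of a bar. Take a rectangle $[-\Lambda,\Lambda]\times[0,2h+1]$ that is wider than the drawing. Because its bottom side is folded, it is a disc. We call its horizontal segment at integer height $j$ \emph{line $j$}, and we denote the right and left end of this line by $j$ and $-j$. Line $0$ is a segment from the origin to the point $0$. The points $-(2h+1),\dots,2h+1$ appear in this order on the boundary of the disc.

Outside the disc, join $-j$ to $j+2$ for $j=0,\dots,2h-1$. These arcs are nested and can be drawn without crossings. They combine the even lines into a curve $\Pi_1$ from the origin, called $s$, to the point $u=-2h$. They combine the odd lines into a curve $\Pi_2$ from $v=-(2h+1)$ to $t=1$. The points $u$ and $v$ are consecutive on the boundary, and we join them by the arc $b$ (see Figure~\ref{fig}). The curve $\Pi_1$ traverses all bars from right to left. Each wire meets $\Pi_1$ and $\Pi_2$ alternately.

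\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.4,>=stealth,baseline=0pt]
\draw[thick] (0,0)--(3,0);
\foreach \j in {2,4} {\draw[thick] (3,\j)--(0,\j) arc (90:270:\j) -- (3,-\j);}
\foreach \j in {1,3,5} {\draw[dashed] (3,\j)--(0,\j) arc (90:270:\j) -- (3,-\j);}
\draw[thick] (3,0) arc (-90:90:1);
\draw[thick] (3,-2) arc (-90:90:3);
\draw[dashed] (3,-1) arc (-90:90:2);
\draw[dashed] (3,-3) arc (-90:90:4);
\draw[->] (3,-4)--(3,-4.85);
\foreach \x/\y in {0/0,3/1,3/-4,3/-5} {\fill (\x,\y) circle (4pt);}
\node at (-0.5,0) {\small $s$};
\node at (3.5,1) {\small $t$};
\node at (3.6,-3.8) {\small $u$};
\node at (3.6,-5.2) {\small $v$};
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}[scale=0.9,>=stealth,baseline=0.9cm]
\foreach \y in {0,1,2} {
  \foreach \x in {0,1,2,3,4} {\fill (\x,\y) circle (1.5pt);}
  \foreach \x in {0,1,2,3} {\draw[->] (\x,\y)--++(0.92,0);}
}
\foreach \y in {1,2} {\draw[->] (0,\y)--++(0,-0.92); \draw[->] (4,\y-1)--++(0,0.92);}
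\draw[->] (-1,2)--(-0.08,2);
\draw[->] (4,2)--(5,2);
\foreach \x in {1,3} {\draw[very thick,->] (\x,1)--++(0,0.92);}
\foreach \x in {1,2,3} {\draw[very thick,->] (\x,2)--++(0,0.8);}
\draw[very thick,->] (0,1)--(-0.9,1)--(-0.9,-0.8);
\draw[very thick,->] (0,0)--(0,-0.8);
\node at (1,3.05) {\small $\geq0$};
\node at (2,3.05) {\small $\geq1$};
\node at (3,3.05) {\small $\geq0$};
\node at (-0.9,-1.05) {\small $<1$};
\node at (0,-1.05) {\small $<0$};
\node at (0,2.3) {\small $o_1$};
\node at (0.3,1.22) {\small $o_0$};
\node at (0.4,0.22) {\small $o_{-1}$};
\end{tikzpicture}
\end{center}
\caption{Left: the curves $\Pi_1$ (solid) and $\Pi_2$ (dashed) after folding, for $h=2$. Right: the gadget, up to reflection, of a bar with domain $\{-1,0,1\}$. Links are bold and marked with their conditions.}
\label{fig}
\end{figure}

We turn $\Pi_1$ and $\Pi_2$ into digraphs $G_1$ and $G_2$ by the replacements below. Consecutive gadgets and the end points of the curves are joined by arcs that follow the curves. Unless stated otherwise, an arc has cost zero and is called \emph{free}.

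\begin{enumerate}[a)]
\item Every anchor becomes a vertex of $G_2$.

\item Wherever a wire crosses one of the curves, the curve is replaced by a \emph{switch}. A switch consists of two parallel directed paths of length two, one on each side of the curve. The wire is cut there, and each of the two loose ends is attached to the middle vertex on its side.

\item Consider a bar with domain $D=\{d,\dots,d'\}$. Let $p_1,\dots,p_r$ be the thresholds of the wires on its front, in the order along $\Pi_1$. The bar is replaced by a grid with the vertices $o_j$ and $(j,i)$, where $j\in D$ and $1\leq i\leq r+1$. It has the free arcs
\begin{align*}
&o_j\rightarrow(j,1)\rightarrow\dots\rightarrow(j,r+1)&&\text{for }j\in D,\\
&o_{j+1}\rightarrow o_j\quad\text{and}\quad(j,r+1)\rightarrow(j+1,r+1)&&\text{for }d\leq j<d'.
\end{align*}
We call the path in the first line \emph{rail $j$}. The gadget is entered at $o_{d'}$ and left at $(d',r+1)$. The $i$-th front wire is attached to $(d',i)$ and is extended into the grid by the path
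\[
(p_i,i)\rightarrow(p_i+1,i)\rightarrow\dots\rightarrow(d',i),
\]
whose arcs are not free. The back wire with threshold $p$ is attached to $o_{p-1}$.

\item Every piece of a wire between two consecutive lines becomes an arc from $G_1$ to $G_2$. This arc, together with its extension if it starts at the front of a bar, is a directed path that we call a \emph{link}. All arcs of a link have the weight $\lambda$ of its wire as their cost.
\end{enumerate}

Draw the gadget in c) with the $o_j$ as its first column and with rail $d'$ towards the front. The wires then leave it in the prescribed order, so $G$ is planar. Both $G_1$ and $G_2$ are series compositions of acyclic gadgets, and no arc leads from $G_2$ to $G_1$. Hence $G$ is acyclic. The maximum degree is four. The links are pairwise vertex-disjoint and avoid $s,t,u,v$.

There are $\mathcal{O}(|\Sy|)$ bars, cables and lines, and $\mathcal{O}(|\Sy|n^4)$ wires. Each wire contributes $\mathcal{O}(|\Sy|+n^2)$ vertices, and each bar has at least $n$ rails. The bounds on $N$ and on the costs in Theorem~\ref{thm:compile} follow.

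\subsection{Correspondence between diversion sets and assignments}

Every $s$-$u$ path $P_1$ lies in $G_1$ and every $v$-$t$ path $P_2$ lies in $G_2$. Each of them traverses all gadgets of its part. A path \emph{touches} a link if it contains one of its vertices. A link is \emph{critical} for $(P_1,P_2)$ if both paths touch it. The next proposition completes the proof of Theorem~\ref{thm:compile}.

\begin{proposition}
We have $\delta(G)=B+\min\Psi$.
\end{proposition}

\begin{proof}
Let $R$ be a diversion set. Then $G\setminus R$ contains a path consisting of an $s$-$u$ path $P_1$, the arc $b$ and a $v$-$t$ path $P_2$. The set $R$ contains an arc of every critical link. Otherwise we could go from $s$ to $t$ along $P_1$, this link and $P_2$, without using $b$.

Give each bar the value $a$ for which $o_a$ is the last of the vertices $o_j$ of its gadget visited by $P_1$. If $a<p$, then $P_1$ has passed through $o_{p-1}$. After leaving $o_a$, the path visits every column of the grid, and its rail index never decreases. So if $a\geq p_i$, it touches the link of the $i$-th front wire. Thus $P_1$ touches the link at every wire end whose condition holds.

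Consider a term with nonzero value whose wire has $\mu$ switches, and hence $\mu+1$ links. The links at both ends of the wire are touched from these ends, either in a bar gadget or at an anchor. At each switch, one of the two adjacent links is touched. This gives $\mu+2$ different pairs consisting of a link and one of the paths $P_1,P_2$ touching it. Therefore some link of the wire is critical. Since the links are disjoint, $c(R)$ is at least the sum of all terms, which is at least $B+\min\Psi$.

Conversely, take an assignment that minimizes $\Psi$. We choose paths $P_1$ and $P_2$ that consist of free arcs. In a bar with value $a$, the path $P_1$ descends to $o_a$, follows rail $a$ and climbs the last column. There it touches exactly the links whose conditions hold. For each wire, select an end whose condition fails, or an arbitrary end if there is none. At every switch of the wire, route the path through the middle vertex that faces the selected end. Then a wire has no critical link if its term is zero, and exactly one otherwise.

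Let $R$ consist of all free arcs outside $P_1\cup P_2$ and of the last arc of every critical link. Then $c(R)=B+\min\Psi$, and $G\setminus R$ contains the path formed by $P_1$, $b$ and $P_2$. Suppose that $G\setminus R$ also contains an $s$-$t$ path avoiding $b$. This path passes from $G_1$ to $G_2$ along the last arc of some link. As the links are vertex-disjoint, it enters this link by a free arc of $G_1$ and leaves it by a free arc of $G_2$. These two arcs belong to $P_1$ and $P_2$, respectively. So the link is critical and its last arc lies in $R$, a contradiction. Hence $R$ is a diversion set.
\end{proof}

\section{Conclusions}

We showed that network diversion on planar digraphs has no polynomial algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$, and no algorithm with running time $N^{o(\log N)}$ unless ETH fails. This separates the directed from the undirected planar problem, and it shows that the common-face condition in the algorithm of Cullenbine, Wood and Newman cannot simply be dropped. Since $b$ is incident with $u$ and $v$ only, the same bounds hold for the directed cut-uncut problem in which $\{s,u\}$ has to be cut from $\{v,t\}$ while an $s$-$u$ path and a $v$-$t$ path are kept.

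Two questions remain open. Our network grows by a constant factor with every variable, so the reduction does not prove NP-hardness, and it would be interesting to know whether a running time of $N^{\mathcal{O}(\log N)}$ can be achieved. Moreover, every new variable needs a larger scale of costs. Our results therefore do not exclude a polynomial algorithm for unit costs, or a pseudo-polynomial algorithm in general.

\end{document}
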